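\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\rh{\rightharpoonup}
\def\io{\int_{\Omega}}
\def\wt{\widetilde}

\title{Indefinite cooperative elliptic systems\\ via a Rayleigh quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clapp and Szulkin showed that, if $\lambda$ is large, the possibly indefinite system
\[
\begin{cases}
-\Delta u_1-\kappa_1u_1=\mu_1|u_1|^{p-2}u_1+\lambda\alpha|u_1|^{\alpha-2}|u_2|^\beta u_1,\\
-\Delta u_2-\kappa_2u_2=\mu_2|u_2|^{p-2}u_2+\lambda\beta|u_1|^\alpha|u_2|^{\beta-2}u_2,
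\end{cases}
\]
with Dirichlet conditions in a bounded domain and $p=\alpha+\beta$ subcritical, has a fully nontrivial ground state and any given number of fully nontrivial solutions. We give a short proof. It replaces the energy by a quotient which is bounded below, and it needs no pseudo-index, no Nehari set and no existence theorem for the scalar equation.

The same quotient yields their theorem for the critical exponent, without the limit system, the Brezis--Lieb lemma or unique continuation.
\end{abstract}

\section{Introduction and statement of results}

This note is concerned with the system
\begin{equation}\label{syst}
\begin{cases}
-\Delta u_1-\kappa_1u_1=\mu_1|u_1|^{p-2}u_1+\lambda\alpha|u_1|^{\alpha-2}|u_2|^\beta u_1,\\
-\Delta u_2-\kappa_2u_2=\mu_2|u_2|^{p-2}u_2+\lambda\beta|u_1|^\alpha|u_2|^{\beta-2}u_2,\\
u_1,u_2\in D^{1,2}_0(\Omega).
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain, $N\ge3$, the $\kappa_i$ are real, $\mu_1,\mu_2,\lambda$ are positive, $\alpha,\beta>1$, and $p=\alpha+\beta\le2^*:=\frac{2N}{N-2}$. The norm in $D^{1,2}_0(\Omega)$ is $\|w\|:=(\io|\nabla w|^2)^{1/2}$.

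If one component of a solution is zero, the other one satisfies
\begin{equation}\label{eq}
-\Delta w-\kappa_iw=\mu_i|w|^{p-2}w,\qquad w\in D^{1,2}_0(\Omega).
\end{equation}
A solution with no zero component is called \emph{fully nontrivial}. A \emph{ground state} is a nontrivial solution whose energy is least among all nontrivial solutions. The group $\Z_2\times\Z_2$ acts on the solutions by changing the signs of the components.

Systems like \eqref{syst} model Bose--Einstein condensates with two species. Much is known when $\kappa_1,\kappa_2$ lie below the Dirichlet spectrum of $-\Delta$; see, e.g., \cite{lw,cz1,cz2}. Clapp and Szulkin \cite{cs} removed this restriction. To state their results, let
\[
B_i(w,z):=\io(\nabla w\cdot\nabla z-\kappa_iwz),\qquad B(u,v):=B_1(u_1,v_1)+B_2(u_2,v_2).
\]

\begin{theorem}\label{mainthm}
Let $2<p<2^*$ and let $\kappa_1,\kappa_2$ be any real numbers. There are positive numbers $\Lambda_1,\Lambda_2,\ldots$ with the following properties.
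\begin{itemize}
\item[$(i)$] If $\lambda>\Lambda_1$, then \eqref{syst} has a fully nontrivial ground state.
\item[$(ii)$] If $\lambda>\Lambda_k$, then \eqref{syst} has $k$ fully nontrivial solutions lying in different $(\Z_2\times\Z_2)$-orbits.
\end{itemize}
All these solutions $u$ obey the bound
\begin{equation}\label{bound}
0<B(u,u)<B_i(w,w)\quad\text{for $i=1,2$ and every solution $w\ne0$ of \eqref{eq}.}
\end{equation}
\end{theorem}

\begin{theorem}\label{critical}
Let $p=2^*$ and $\kappa_1,\kappa_2>0$. Suppose that either $N\ge5$, or $N=4$ and neither $\kappa_i$ is a Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Then, for all $\lambda$ larger than some $\Lambda_1>0$, the system \eqref{syst} has a fully nontrivial ground state, and it satisfies \eqref{bound}.
\end{theorem}

In particular, \eqref{bound} holds when $w$ is a ground state of \eqref{eq}, which is how the bound is stated in \cite{cs}.

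The proof of Theorem \ref{mainthm} in \cite{cs} works with the energy functional, which is unbounded above and below. It uses the pseudo-index theorem of Bartolo, Benci and Fortunato \cite{bbf}, the existence of ground states for \eqref{eq} \cite{sw}, and an analysis of the generalized Nehari set. Theorem \ref{critical} requires in addition the scalar result of \cite{sww}, the limit system in $\R^N$, Brezis--Lieb splittings, unique continuation, and an expansion of the coupling term. Recently Xu, Su and Tian \cite{xst} obtained the ground state of the cubic subcritical system for a more precise range of $\lambda$, by linking and a study of the generalized Nehari set.

Our aim is to prove both theorems without these tools. Since the nonlinearity is homogeneous, the nontrivial solutions correspond to the positive critical values of a Rayleigh quotient. This quotient is bounded below whatever the $\kappa_i$ are, so the classical Ljusternik--Schnirelmann theorem on a sphere applies to it. One direct inequality (Lemma \ref{gap}), valid also at resonance, then serves two purposes: it excludes solutions with a zero component, and it keeps the ground state level positive. In the critical case we use test functions with disjoint supports, so that the coupling term is never expanded.

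Passing to a quotient is a classical device for homogeneous problems; see, e.g., \cite{bn}. From \cite{cs} we keep the diagonal test space and the comparison with the energy of the solutions of \eqref{eq}. Testing the system with the positive spectral part of a solution is also done in \cite{cs,xst}, where a separate argument by contradiction is needed at resonance. Cutting the eigenfunctions off near the concentration point is an idea of Gazzola and Ruf \cite{gr}. The Sobolev constant of a homogeneous function, used in Section \ref{sec:critical}, goes back at least to \cite{ms}, and the weak limit argument there follows \cite{bn}.

Section \ref{sec:preliminaries} introduces the quotient. Theorem \ref{mainthm} is proved in Section \ref{sec:subcritical} and Theorem \ref{critical} in Section \ref{sec:critical}.

\section{Preliminaries}\label{sec:preliminaries}

Let $X:=D^{1,2}_0(\Omega)^2$, with $\|u\|^2:=\|u_1\|^2+\|u_2\|^2$, and let $\Sigma$ be its unit sphere. We write $|\cdot|_q$ for the $L^q$-norm, and $c,C$ for positive constants which may depend on $\lambda$. For $y\in\R^2$ and $u\in X$ put
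\[
F(y):=\mu_1|y_1|^p+\mu_2|y_2|^p+p\lambda|y_1|^\alpha|y_2|^\beta,\qquad f:=\tfrac1p\nabla F,\qquad \Psi(u):=\io F(u).
\]
The function $F$ is of class $\mathcal C^1$, homogeneous of degree $p$, and positive away from $0$, also when $\lambda=0$. Therefore
\[
f(y)\cdot y=F(y),\qquad |f(y)|\le C|y|^{p-1},\qquad c|u|_p^p\le\Psi(u)\le C|u|_p^p.
\]
The system \eqref{syst} says that $B(u,v)=\io f(u)\cdot v$ for all $v\in X$. So a solution has $B(u,u)=\Psi(u)$, and its energy $\frac12B(u,u)-\frac1p\Psi(u)$ equals $(\frac12-\frac1p)B(u,u)$.

Let $\wt X:=\wt X_1\times\wt X_2$, where $\wt X_i$ is spanned by the Dirichlet eigenfunctions of $-\Delta$ with eigenvalue at most $\kappa_i$. Let $d:=\dim\wt X<\infty$ and $X^+:=\wt X^\perp$. These two spaces are also $B$-orthogonal, $B(v,v)\le0$ on $\wt X$, and $B(v,v)\ge c\|v\|^2$ on $X^+$.

\begin{lemma}\label{gap}
For each $\lambda\ge0$ there is $\delta_\lambda>0$ such that $B(u,u)\ge\delta_\lambda$ for all nontrivial solutions $u$ of \eqref{syst}. Moreover, for any $\lambda$, a solution with $0<B(u,u)<\delta_0$ is fully nontrivial and satisfies \eqref{bound}.
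\end{lemma}

\begin{proof}
Let $u^+$ be the projection of $u$ onto $X^+$. Put $b:=B(u,u)=\Psi(u)>0$ and $b^+:=B(u^+,u^+)\ge b$. By the H\"older and Sobolev inequalities,
\[
b^+=B(u,u^+)=\io f(u)\cdot u^+\le C|u|_p^{p-1}|u^+|_p\le Cb^{1-1/p}(b^+)^{1/2}.
\]
Hence $b\le b^+\le Cb^{2-2/p}$, and the first assertion follows because $p>2$.

If $w\neq0$ solves \eqref{eq}, then $(w,0)$ or $(0,w)$ solves \eqref{syst} with $\lambda=0$. Thus $B_i(w,w)\ge\delta_0$, which gives the second assertion.
\end{proof}

We shall work with the quotient
\[
Q(u):=\frac{B(u,u)}{\Psi(u)^{2/p}},\qquad u\in X\smallsetminus\{0\}.
\]
It is $(\Z_2\times\Z_2)$-invariant and of class $\mathcal C^1$, and
\begin{equation}\label{deriv}
\tfrac12\Psi(u)^{2/p}\,Q'(u)v=B(u,v)-t(u)\io f(u)\cdot v,\qquad t(u):=Q(u)\Psi(u)^{\frac2p-1}.
\end{equation}
As $Q$ is homogeneous of degree $0$, its gradient is tangent to $\Sigma$, so $Q$ and $Q|_\Sigma$ have the same critical points and Palais--Smale sequences in $\Sigma$. By \eqref{deriv}, the map $u\mapsto t(u)^{1/(p-2)}u$ is a bijection from the critical points in $\Sigma$ with $Q>0$ onto the nontrivial solutions of \eqref{syst}. It preserves $Q$, and
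\[
B(u,u)=Q(u)^{p/(p-2)}\quad\text{for every nontrivial solution }u.
\]
Define
\[
\sigma_*:=\inf\{\text{positive critical values of }Q\},\qquad\nu:=\delta_0^{(p-2)/p}.
\]
Lemma \ref{gap} tells us that $\sigma_*>0$, and that \emph{critical points with $0<Q<\nu$ give fully nontrivial solutions satisfying \eqref{bound}}. Note that $\nu$ does not depend on $\lambda$. A critical point at the level $\sigma_*$ gives a ground state.

Since $\Omega$ is bounded, $|u|_2^2\le C\Psi(u)^{2/p}$, and so
\[
1=\|u\|^2\le(Q(u)+C)\,\Psi(u)^{2/p}\qquad\text{for }u\in\Sigma.
\]
Thus $Q$ is bounded below. Moreover, if $(u_n)\subset\Sigma$ is a Palais--Smale sequence at a level $\sigma$, then $\Psi(u_n)$ is bounded and bounded away from $0$. Along a subsequence $u_n\rh u$ and $\Psi(u_n)\to m>0$, and \eqref{deriv} yields
\begin{equation}\label{psseq}
B(u_n,v)=t\io f(u_n)\cdot v+o(1)\|v\|\quad\text{uniformly in }v\in X,\qquad t:=\sigma m^{\frac2p-1}.
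\end{equation}

The genus $\gamma(A)$ of a nonempty compact set $A=-A\subset\Sigma$ is the least $n$ for which there is an odd continuous map $A\to\R^n\smallsetminus\{0\}$. Put
\[
\sigma_j:=\inf_{\gamma(A)\ge j}\ \max_AQ,\qquad j\ge1.
\]
The only result from critical point theory that we need is the Ljusternik--Schnirelmann theorem; see \cite[Chapter 10]{am} or \cite{sz}. It holds for every even $\mathcal C^1$-function $Q$ which is bounded below on the unit sphere of an infinite-dimensional Hilbert space.

\begin{proposition}\label{ls}
If $Q|_\Sigma$ satisfies the Palais--Smale condition at the level $\sigma_j$, then $\sigma_j$ is a critical value. If, in addition, $\sigma_j=\sigma_{j+1}$, then this level contains infinitely many critical points in $\Sigma$.
\end{proposition}

For every subspace $Z\subset X$ of dimension $d+k$, $k\ge1$, we have
\begin{equation}\label{levels}
0<\sigma_{d+1}\le\dots\le\sigma_{d+k}\le\max_{Z\cap\Sigma}Q.
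\end{equation}
Indeed, $\gamma(Z\cap\Sigma)=d+k$ by the Borsuk--Ulam theorem. On the other hand, a set of genus larger than $d$ meets $X^+$, for otherwise the projection onto $\wt X\cong\R^d$ would have no zero on it; and $Q\ge c>0$ on $X^+\cap\Sigma$ by the Sobolev inequality.

\section{The subcritical case}\label{sec:subcritical}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $v=u_n-u$ in \eqref{psseq}. Since $u_n\to u$ in $L^2$ and in $L^p$, we get $\|u_n-u\|\to0$. So $Q|_\Sigma$ satisfies the Palais--Smale condition at every level.

Fix a subspace $W\subset D^{1,2}_0(\Omega)$ of dimension $d+k$ and let $Z:=\{(w,w):w\in W\}$. For $u=(w,w)\in Z$ we have $\Psi(u)\ge p\lambda|w|_p^p$ and $B(u,u)\le C_k|w|_p^2$, with $C_k>0$ independent of $\lambda$. By \eqref{levels},
\[
0<\sigma_{d+1}\le\dots\le\sigma_{d+k}\le C_k(p\lambda)^{-2/p}<\nu\qquad\text{if }\lambda>\Lambda_k:=\tfrac1p(C_k/\nu)^{p/2}.
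\]
According to Proposition \ref{ls}, either these are $k$ different critical values, or one of them contains infinitely many critical points. In both cases we obtain $k$ different orbits of solutions with $0<Q<\nu$. This proves $(ii)$ and \eqref{bound}.

If $\lambda>\Lambda_1$, then $0<\sigma_*\le\sigma_{d+1}<\nu$. The Palais--Smale condition implies that the set of critical values is closed. Hence it contains $\sigma_*$, which proves $(i)$.
\end{proof}

\section{The critical case}\label{sec:critical}

From now on $p=2^*$, so that $\frac2p+\frac2N=1$, and the hypotheses of Theorem \ref{critical} are in force. Let $S$ be the best constant in the inequality $S|w|_p^2\le\|w\|^2$, and let $a=(a_1,a_2)$ be a maximum point of $F$ on the unit circle. Set
\[
S_\lambda:=S\,F(a)^{-2/p},\qquad\kappa:=\kappa_1a_1^2+\kappa_2a_2^2>0.
\]
Since $F(y)\le F(a)|y|^p$ and, by Minkowski's inequality, $|u|_p^2\le|u_1|_p^2+|u_2|_p^2$, we have
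\begin{equation}\label{sob}
S_\lambda\Psi(u)^{2/p}\le\|u\|^2\qquad\text{for all }u\in X.
\end{equation}

\begin{lemma}\label{weak}
If $Q|_\Sigma$ has a Palais--Smale sequence at a level $\sigma\in(0,S_\lambda)$, then it has a critical value in $(0,\sigma]$.
\end{lemma}

\begin{proof}
Let $u$, $m$ and $t>0$ be as in \eqref{psseq}. We may assume that $u_n\to u$ in $L^2$ and a.e. If $u$ were $0$, then $B(u_n,u_n)\to1$, and \eqref{sob} would give $\sigma\ge S_\lambda$. So $u\ne0$. The functions $f(u_n)$ are bounded in $L^{p/(p-1)}$ and converge a.e., hence weakly, to $f(u)$. Thus $B(u,v)=t\io f(u)\cdot v$ for all $v\in X$. Taking $v=u$ shows that $t=t(u)$, so $Q'(u)=0$. By Fatou's lemma,
\[
0<Q(u)=t\,\Psi(u)^{1-2/p}\le t\,m^{1-2/p}=\sigma.\qedhere
\]
\end{proof}

Let $D_r:=\{x\in\R^N:|x|<r\}$. We recall the estimates of Brezis and Nirenberg for truncated Sobolev extremals; see \cite[Lemma 1.1]{bn} or \cite[Lemma 1.46]{w} and their proofs. For small $\eps>0$ there are $\varphi_\eps\in\mathcal C_c^\infty(D_1)$ such that
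\begin{equation}\label{bn}
|\varphi_\eps|_p=1,\qquad\|\varphi_\eps\|^2\le S+C\eps^{N-2},\qquad
|\varphi_\eps|_2^2\ge\begin{cases}c\,\eps^2|\ln\eps|&\text{if }N=4,\\ c\,\eps^2&\text{if }N\ge5.\end{cases}
\end{equation}

\begin{lemma}\label{test}
$\sigma_{d+1}<S_\lambda$.
\end{lemma}

\begin{proof}
We may assume that $0\in\Omega$. Below, $r>0$ is small and the constants do not depend on $r$ or $\eps$.

Fix $\zeta\in\mathcal C^\infty(\R^N,[0,1])$ with $\zeta=0$ in $D_1$ and $\zeta=1$ outside $D_2$. For $w\in\wt X$ let $w_r(x):=\zeta(x/r)w(x)$. Eigenfunctions are smooth in $\Omega$ and $\dim\wt X<\infty$, so $|w|+|\nabla w|\le C\|w\|$ in a fixed neighbourhood of $0$. Since $w_r=w$ outside $D_{2r}$ and $|\nabla w_r|\le C\|w\|/r$ in $D_{2r}$, we obtain
\[
B(w_r,w_r)\le B(w,w)+Cr^{N-2}\|w\|^2,\qquad\Psi(w_r)\ge\Psi(w)-Cr^N\|w\|^p\ge c\|w\|^p.
\]
Recall that $B(w,w)\le0$. If $N=4$, then even $B(w,w)\le-c\|w\|^2$, because the $\kappa_i$ are not eigenvalues. So $Y:=\{w_r:w\in\wt X\}$ has dimension $d$, and
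\[
B(z,z)\le\eta\,\Psi(z)^{2/p}\quad\text{for }z\in Y,\qquad\text{where }\eta:=\begin{cases}0&\text{if }N=4,\\ Cr^{N-2}&\text{if }N\ge5.\end{cases}
\]

Next, let $v(x):=\varphi_\eps(x/r)\,a$. A change of variables gives
\[
\theta:=Q(v)=F(a)^{-2/p}\left(\|\varphi_\eps\|^2-\kappa r^2|\varphi_\eps|_2^2\right),
\]
and $\theta>0$ for small $r$, as $\|\varphi_\eps\|^2\ge S$ and $|\varphi_\eps|_2\le C$. The function $v$ is supported in $D_r$, where all elements of $Y$ vanish. Hence $Z:=\R v\oplus Y$ has dimension $d+1$, and for $u=sv+z\in Z$ we have $\Psi(u)=\Psi(sv)+\Psi(z)$ and
\[
B(u,u)\le\theta\,\Psi(sv)^{2/p}+\eta\,\Psi(z)^{2/p}\le\left(\theta^{N/2}+\eta^{N/2}\right)^{2/N}\Psi(u)^{2/p},
\]
by H\"older's inequality in $\R^2$. In view of \eqref{levels}, it remains to choose $r$ and $\eps$ so that $\theta^{N/2}+\eta^{N/2}<S_\lambda^{N/2}$.

If $N=4$, fix $r$. Then $\eta=0$, and \eqref{bn} gives $\theta\le S_\lambda+C\eps^2-cr^2\eps^2|\ln\eps|<S_\lambda$ for small $\eps$.

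If $N\ge5$, take $\eps=r^{5/2}$. Then $\theta\le S_\lambda+Cr^{15/2}-cr^7$ by \eqref{bn}, and $\eta^{N/2}\le Cr^{15/2}$. Therefore $\theta^{N/2}+\eta^{N/2}\le S_\lambda^{N/2}-cr^7+Cr^{15/2}<S_\lambda^{N/2}$ for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
There is a Palais--Smale sequence at the level $\sigma_{d+1}$. For otherwise the Palais--Smale condition would hold vacuously at this level, and Proposition \ref{ls} would provide a critical point there, that is, a constant Palais--Smale sequence. By \eqref{levels} and Lemmas \ref{weak} and \ref{test}, $0<\sigma_*\le\sigma_{d+1}<S_\lambda$. Now apply Lemma \ref{weak} to a sequence of critical points whose values tend to $\sigma_*$. It yields a critical value in $(0,\sigma_*]$, which can only be $\sigma_*$. So a ground state exists.

Finally, $F(a)\ge F(2^{-1/2},2^{-1/2})\ge2^{-p/2}p\lambda$. Hence $\sigma_*<S_\lambda\le2S(p\lambda)^{-2/p}<\nu$ for $\lambda>\Lambda_1:=\frac1p(2S/\nu)^{p/2}$, and the ground state is fully nontrivial and satisfies \eqref{bound}.
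\end{proof}

\begin{remark}
\emph{$(a)$ In both theorems a ground state exists for every $\lambda>0$; the size of $\lambda$ was only used to get below $\nu$. With one component and $F(y)=\mu_i|y|^p$, the same proofs give the ground states of \eqref{eq} found in \cite{sw,sww}.}

\emph{$(b)$ The assumption $\kappa_1,\kappa_2>0$ entered only through $\kappa>0$. As $\lambda\to\infty$, $F/(p\lambda)$ tends to $|y_1|^\alpha|y_2|^\beta$ uniformly on the unit circle, so $(a_1^2,a_2^2)\to(\alpha/p,\beta/p)$. Thus, with a possibly larger $\Lambda_1$, Theorem \ref{critical} holds under the weaker assumption $\alpha\kappa_1+\beta\kappa_2>0$.}
\end{remark}

\end{document}
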